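# Sharp dimension dependence for online convex optimization with two-point feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhavan, Chzhen, Pontil and Tsybakov bounded the regret of two-point zeroth-order optimization for $\ell_q$-Lipschitz losses in $\ell_p$ geometry. We improve their bound by a factor $\sqrt{\log d}$ for all $q>2$ and $p>1$, under the same assumptions, and prove a matching lower bound. For $T\ge d^2$, the minimax regret on the $\ell_p$ ball is $\Theta(d^{1-1/p}\sqrt{T/\log d})$. The previous upper and lower bounds differed by a power of $d$, and Janz, El Mhamdi and Akhavan posed this gap as an open problem. We also obtain the optimal rate on the simplex for every $q<2$, replacing $\sqrt{dT\log d}$ by $\sqrt{dT}$ when $q=1$.

## 1. Setting and results

Let $\Theta\subset\mathbb R^d$ be compact and convex. An adversary fixes convex functions $f_1,\dots,f_T:\mathbb R^d\to\mathbb R$ that are $L$-Lipschitz for $\|\cdot\|_q$. In round $t$, a randomized learner chooses $x_t\in\Theta$ and then observes $f_t$ at two points of $\mathbb R^d$ of its choice. Its regret is
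$$\mathrm{Reg}_T=\max_{u\in\Theta}\mathbb E\sum_{t=1}^T\big(f_t(x_t)-f_t(u)\big).$$
Our two-point algorithms use only the difference of the two values, so they also tolerate the "canceling noise" of [1].

Let $\mathcal R_T(\Theta,q)$ be the minimax regret for $L=1$. We write $B_p^d$ for the closed unit $\ell_p$ ball, $\Delta_d$ for the probability simplex, and $p^*$ for the conjugate exponent.

**Assumption A.** There is a lower semicontinuous $V:\Theta\to\mathbb R$, 1-strongly convex for $\|\cdot\|_p$, with $\sup V-\inf V\le R^2$.

### Best previous results

Improving on Duchi et al. [2] and Shamir [3], Akhavan et al. [1, Theorem 1] proved that under Assumption A, for $d\ge3$,
$$\mathrm{Reg}_T\le 11.9\,RL\,d^{\frac12+\frac1{\min(q,2)}-\frac1p}\sqrt T.\tag{1}$$
On the simplex with $q=1$ this gives $O(\sqrt{dT\log d})$.

Janz, El Mhamdi and Akhavan [4] obtained these rates with high probability. They also proved a constant-probability lower bound, which implies
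$$\mathcal R_T(B_p^d,q)\ge \tfrac1{1792}\,d^{(\frac12+\frac1q-\frac1p)_+}\sqrt T\qquad(2\le d\le T).\tag{2}$$

These results determine the rate for $p>1$ and $q\le2$. For $p=1$ a factor $\sqrt{\log d}$ remains, hidden in $R$. For $p>1$ and $q>2$ the gap is polynomial. For example, with $p=2$ and $q=\infty$ the bounds are $\sqrt T$ and $\sqrt{dT}$. The authors of [4] ask whether a better estimator attains (2) for $q>2$, or whether (2) can be strengthened. The recent exact-value lower bounds of [5, 6] concern a single fixed objective and saturate at about $d^2$ queries.

### New results

**Theorem 1 (upper bound for $q>2$).** Let $p\in(1,\infty]$ and $q\in(2,\infty]$, and let Assumption A hold. For all $d\ge2$ and $T\ge1$ there is a two-point learner with
$$\mathrm{Reg}_T\le C_{p,q}\,RL\,d^{1-1/p}\sqrt{\frac T{\log d}}.$$

**Theorem 2 (matching lower bound).** For $p\in(1,\infty]$, $q\in[1,\infty]$, $d\ge2$ and $T\ge d^2$,
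$$\mathcal R_T(B_p^d,q)\ge\frac{1-1/p}{400}\,d^{1-1/p}\sqrt{\frac T{\log(2ed)}}.$$
This holds even for i.i.d. losses, and even if the second query of a round may depend on the first answer.

**Theorem 3 (simplex and $\ell_1$ ball).** Let $q\in[1,2)$, $\beta=\frac1q-\frac12$ and $\Theta\subseteq\Delta_d$. For all $T\ge1$ there is a two-point learner with
$$\mathrm{Reg}_T\le L\big(d^\beta\sqrt{8T/\beta}+73/\beta\big).$$
For $q=1$ this is $L(4\sqrt{dT}+146)$. For $\Theta\subseteq B_1^d$ the bound holds after multiplication by $\sqrt2$.

**Corollary.** For $d\ge4$ and $T\ge d^2$, up to constants depending only on $p$ and $q$,
$$\mathcal R_T(B_p^d,q)\asymp\begin{cases}d^{\frac12+\frac1q-\frac1p}\sqrt T& \text{if } q<2,\ \text{ or if } q=2 \text{ and } p>1,\\[2pt] d^{1-\frac1p}\sqrt{T/\log d}&\text{if } q>2\text{ and } p>1.\end{cases}$$
Moreover, $\mathcal R_T(\Delta_d,q)\asymp d^{1/q-1/2}\sqrt T$ for $q<2$ and $T\ge d\ge 4$.

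*Proof.* For $1<p\le2$, apply (1) or Theorem 1 with $V=\|x\|_p^2/(2(p-1))$. For $p>2$, apply them in Euclidean geometry with $V=\|x\|_2^2/2$ and $R^2=d^{1-2/p}/2$. For $p=1$ and for the simplex, apply Theorem 3. The lower bounds are (2) and Theorem 2. Section 6 transfers (2) to the simplex. ∎

Thus, for $q>2$, the known estimators lose exactly a factor $\sqrt{\log d}$, and (2) is loose by a power of $d$. The new rate is specific to two queries.

**Theorem 4 (a third query changes the exponent).** Let $\Theta=B_2^d$, $q>2$ and $\kappa=1-q^*/2>0$. With three queries per round one can achieve $\mathrm{Reg}_T\le CL\,d^{1/2-\kappa/18}\sqrt T$. If the losses are linear, two noiseless queries suffice for this bound.

**Scope.** For $p=1$ and $q\ge2$, the rate remains between $\sqrt T$ and $\sqrt{T\log d}$. We do not treat the non-canceling noise model of [1]. Our algorithms know $T$ and $L$ and use very small finite-difference steps, and the constant in Theorem 1 is large.

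By scaling, we take $L=1$ throughout.

## 2. From function values to a linear measurement

We take a very short finite difference at a randomly perturbed point. The use of two perturbation scales goes back to [2].

**Lemma 5.** Let $f$ be convex and 1-Lipschitz for $\|\cdot\|_q$. Let $X$ be uniform on $x+[-h,h]^d$, and let $\ell=\nabla f(X)$, which exists almost surely. Then $\|\ell\|_{q^*}\le1$ and
$$f(x)-f(u)\le\langle\ell,x-u\rangle+2dh\quad\text{for all }u.$$
For $v\in[-1,1]^d$ and $\delta>0$, put $y=\langle\ell,v\rangle$ and $\tilde y=(f(X+\delta v)-f(X))/\delta$. Then $|y|,|\tilde y|\le d$ and $\mathbb E(\tilde y-y)^2\le 2d^3\delta/h$.

*Proof.* The first inequality follows from convexity at $X$ and $\|X-x\|_q\le dh$. The bounds on $\ell$, $y$ and $\tilde y$ follow from the Lipschitz property.

Convexity also gives $y\le\tilde y\le\langle\nabla f(X+\delta v),v\rangle$ almost surely. The laws of $X$ and $X+\delta v$ are within total variation distance $d\delta/(2h)$, and $|\langle\nabla f,v\rangle|\le d$. Hence $\mathbb E|\tilde y-y|\le d^2\delta/h$. Finally, $|\tilde y-y|\le2d$. ∎

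In each round our algorithms draw a fresh $X_t$ around $x_t$, which defines $\ell_t=\nabla f_t(X_t)$. They then draw a direction $v_t$ using fresh randomness independent of $X_t$.

We will define an estimate $g_t$ as a function of $y_t=\langle\ell_t,v_t\rangle$. This function is Lipschitz on $[-d,d]$, with a constant known to the learner. The algorithm actually uses $\tilde g_t$, the same function evaluated at $\tilde y_t$.

Write $o(1)$ for a quantity that can be made arbitrarily small, uniformly over the losses, by choosing first $h$ and then the steps $\delta_t$ small. Lemma 5 gives
$$\mathbb E\sum_t\big(f_t(x_t)-f_t(u)\big)\le\mathbb E\sum_t\langle\ell_t,x_t-u\rangle+o(1),\qquad \mathbb E\|\tilde g_t-g_t\|_1^2=o(1).\tag{3}$$

## 3. An unbiased estimator with vanishing coordinate variance

The usual estimators are linear in $y$ and have variance of order $\|\ell\|_2^2$ in a typical coordinate. A nonlinear estimator can do better on $B_s^d$ for $s<2$, while remaining exactly unbiased.

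**Proposition 6.** Let $s\in[1,2)$ and let $K\ge2$ be an integer. There are a random pair $(J,v)$ taking finitely many values, with $v\in[-1,1]^d$, and a vector $g=g(J,v,y)$ that is polynomial in $y$, with the following properties. For every $\ell\in B_s^d$, with $y=\langle\ell,v\rangle$:

* **(a)** $\mathbb Eg=\ell$;
* **(b)** $\mathbb Eg_i^2\le C_s\,(1/K+2^{18K}\ell_i^2)$ for every $i$;
* **(c)** $(\mathbb E|g_i|^m)^{1/m}\le C_m2^{18K}$ for every $i$, whenever $2\le m\le4^K/8$.

The direction $v$ superposes sparse vectors at $K+1$ scales, an idea reminiscent of multiscale subsampling in streaming algorithms [7]. Clipping separates the scales, so that one measurement yields $K$ uncorrelated estimates. We replace clipping by a polynomial. The bias then becomes a polynomial in the sampling density, and Richardson extrapolation removes it exactly.

### Two facts about polynomials

Let $\omega(z)=\min(1,1/|z|)$, with $\omega(0)=1$.

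**Lemma 7.** For each integer $N\ge2$ there is a polynomial $S_N$ of degree at most $8N^4$ with
$$|S_N(z)-\omega(z)|\le N^{-1}e^{z^2/N^2}\quad\text{for all }z\in\mathbb R.$$

*Proof.* Put $a=4N^3$ and $n=8N^4$. By Jackson's theorem, a 1-Lipschitz function on $[-a,a]$ is uniformly within $\pi a/(2n+2)\le1/N$ of a polynomial of degree at most $n$. Apply this to $\omega$ to obtain $S_N$. The claim then holds on $[-a,a]$, where also $|S_N|\le2$.

For $|z|\ge a$, Chebyshev's bound on the growth of polynomials gives $|S_N(z)|\le2(2|z|/a)^n\le2e^{2N|z|}$. Therefore
$$N|S_N(z)-\omega(z)|\le3Ne^{2N|z|}\le e^{4N|z|}\le e^{z^2/N^2}.\qquad∎$$

**Lemma 8.** Let $D\ge1$ be an integer and $\lambda_*=(2D+1)^{-2}$. There are nodes $\lambda_0,\dots,\lambda_D\in[\lambda_*,1]$ and weights $c_j$ with $\sum_j|c_j|\le2$, such that $F(0)=\sum_jc_jF(\lambda_j)$ for every polynomial $F$ of degree at most $D$.

*Proof.* Let $Q(\lambda)=T_D\big(\frac{1+\lambda_*-2\lambda}{1-\lambda_*}\big)$, where $T_D$ is the Chebyshev polynomial. Take the nodes $\lambda_*=\lambda_0<\dots<\lambda_D=1$ at which $Q(\lambda_j)=(-1)^j$. The Lagrange weights $c_j=\prod_{k\ne j}\lambda_k/(\lambda_k-\lambda_j)$ have signs $(-1)^j$. Hence
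$$\sum_j|c_j|=Q(0)=\tfrac12\big((1+1/D)^D+(1+1/D)^{-D}\big)\le2.\qquad∎$$

### Proof of Proposition 6

**Construction.** Put $\gamma=1+s/2$ and $\kappa=1-s/2$, so that $\kappa=2-\gamma=\gamma-s$. Let
$$\pi_k=\tfrac12\,2^{-\gamma(K-k)}\qquad(0\le k\le K).$$
These numbers increase with $k$ and sum to at most 1. For $\lambda\in(0,1]$, let $\mathbb P_\lambda$ be the law under which $v_1,\dots,v_d$ are i.i.d. and symmetric, with $|v_j|=2^{-k}$ with probability $\lambda\pi_k$, and $v_j=0$ otherwise.

Set $N=4^K$, $D=8N^4+1$ and $P(z)=zS_N(z)$. Define
$$H_0(z)=z-P(z),\qquad H_1=\dots=H_K=P/K,$$
so that $\sum_kH_k(z)=z$. Define
$$G_i=\sum_{k=0}^K\frac{\mathbf 1\{|v_i|=2^{-k}\}}{\lambda\pi_k}\,H_k(y/v_i),$$
with $G_i=0$ when $v_i=0$.

Take the nodes and weights of Lemma 8, and let $\bar c=\sum_j|c_j|$. Draw $J$ with $\mathbb P(J=j)=|c_j|/\bar c$. Set $\lambda=\lambda_J$, draw $v$ from $\mathbb P_\lambda$, and output
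$$g=\bar c\,\operatorname{sign}(c_J)\,G.\tag{4}$$
Since $\bar c\le2$, it suffices to prove (b) and (c) for $G$, uniformly in $\lambda\in[\lambda_*,1]$. For such $\lambda$ and all $k$,
$$\frac1{\lambda\pi_k}\le\Lambda:=\frac1{\lambda_*\pi_0}\le578\cdot2^{18K}.$$

**(a)** Write $y_{-i}=y-\ell_iv_i$. By independence and symmetry,
$$\mathbb E_\lambda G_i=\sum_k\mathbb E_\lambda H_k(\ell_i+2^ky_{-i}).$$
A monomial in $v$ involving exactly $j$ distinct coordinates has expectation equal to a constant times $\lambda^j$. So for $n\ge1$, $\mathbb E_\lambda y_{-i}^n$ is a polynomial in $\lambda$ of degree at most $n$ with zero constant term.

Consequently $\mathbb E_\lambda G_i$ is a polynomial in $\lambda$ of degree at most $D$, with constant term $\sum_kH_k(\ell_i)=\ell_i$. Lemma 8 gives $\mathbb Eg_i=\sum_jc_j\mathbb E_{\lambda_j}G_i=\ell_i$.

**(b)** Let $A=2/(1-2^{-\kappa})$. For $|a|\le1$ and $0\le k\le K$,
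$$\mathbb E_\lambda\min(1,4^ka^2v_1^2)=\lambda\pi_k\sum_{l=0}^K2^{\gamma(l-k)}\min(1,4^{k-l}a^2)\le A\lambda\pi_k|a|^s.\tag{5}$$
To see this, bound the minimum by $4^{k-l}|a|^s$ when $l\ge k$, and by $2^{s(k-l)}|a|^s$ when $l<k$. In both cases the summand is at most $2^{-\kappa|l-k|}|a|^s$. Taking $k=0$ and $a=1$ gives
$$\mu:=\mathbb E_\lambda v_1^2\le A\lambda\pi_0.$$

Given the magnitudes $|v|=(|v_j|)_j$, the variable $y$ is a Rademacher sum with variance $\sigma^2=\sum_j\ell_j^2v_j^2\le1$. Its even moments are at most those of a Gaussian with the same variance. Expanding the exponential yields
$$\mathbb E\big[e^{y^2/4}\,\big|\,|v|\big]\le\sqrt2,\qquad \mathbb E\big[y^2e^{y^2/4}\,\big|\,|v|\big]\le3\sigma^2.\tag{6}$$

Write $P=\chi+\rho$, where $\chi(z)=z\omega(z)$ is clipping to $[-1,1]$. If $v_i\ne0$ then $|v_i|\ge2^{-K}$, so Lemma 7 gives
$$|\rho(y/v_i)|\le2^{-K}|y|\exp(4^{-K}y^2).\tag{7}$$

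Let $\mathbb E^k$ denote expectation under $\mathbb P_\lambda$ given $|v_i|=2^{-k}$. We need three estimates.

First, Jensen's inequality, the subadditivity of $\min(1,\cdot)$ and (5) give
$$\mathbb E^k\chi(y/v_i)^2\le\mathbb E^k\min(1,4^k\sigma^2)\le\ell_i^2+A\lambda\pi_k.\tag{8}$$

Second, (6) and (7) give
$$\mathbb E^k\rho(y/v_i)^2\le3\cdot4^{-K}(\ell_i^2+\mu).\tag{9}$$

Third, let $Z=y_{-i}^2-\sum_{j\ne i}\ell_j^2v_j^2$. This is a sum of off-diagonal terms $\ell_j\ell_{j'}v_jv_{j'}$, so $\mathbb E_\lambda Z^2\le2\mu^2$. Also $(|y_{-i}|-1)_+\le\frac12(y_{-i}^2-1)_+\le|Z|/2$. When $|v_i|=1$ we therefore have
$$|y/v_i-\chi(y/v_i)|=(|y|-1)_+\le|\ell_i|+|Z|/2,$$
and hence
$$\mathbb E^0\big(y/v_i-\chi(y/v_i)\big)^2\le2\ell_i^2+\mu^2.\tag{10}$$

The events in the definition of $G_i$ are disjoint. Using (8) and (9) for $k\ge1$, and (9) and (10) for $k=0$, we obtain
$$\begin{aligned}\mathbb E_\lambda G_i^2&=\sum_{k=0}^K\frac{\mathbb E^kH_k(y/v_i)^2}{\lambda\pi_k}\\
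&\le\sum_{k=1}^K\frac{4(\ell_i^2+A\lambda\pi_k)}{K^2\lambda\pi_k}+\frac{5\ell_i^2+2\mu^2+6\cdot4^{-K}\mu}{\lambda\pi_0}\\
&\le\frac{4A}K+2A^2\pi_0+6A\,4^{-K}+7\Lambda\ell_i^2.\end{aligned}$$
Since $\pi_0\le2^{-K}$, this proves (b).

**(c)** By (7), $|G_i|\le\Lambda(1+2|y|)\exp(4^{-K}y^2)$. If $m\le4^K/8$, then $|G_i|^m\le C_m\Lambda^me^{y^2/4}$. Now apply (6). ∎

## 4. Proof of Theorem 1

The estimator has rare large values, so we average it over short batches. Constants in this section depend only on $p$ and $q$.

Put $s=q^*<2$, $r=p^*<\infty$ and $m=\max(r,2)$. Let $\alpha=1/2$ if $m=2$, and $\alpha=(m-2)/(4m^2)$ otherwise. Set
$$n=\lceil d^{1/m}\rceil,\qquad K=\Big\lceil\log_4(8m)+\frac\alpha{18}\log_2d\Big\rceil.$$
Then $4^K\ge8m$, $K\asymp\log d$ and $2^{18K}\le Cd^\alpha$.

**Algorithm.** Divide time into batches of $n$ rounds. In each round, use an independent copy of the estimator of Proposition 6, implemented as in Section 2. Let $Y_b$ and $\tilde Y_b$ be the sums of $g_t$ and $\tilde g_t$ over batch $b$. Throughout batch $b$, play
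$$z_b=\arg\min_{x\in\Theta}\Big\{\eta\sum_{b'<b}\langle\tilde Y_{b'},x\rangle+V(x)\Big\}.$$

**One batch.** Condition on the past and on all the vectors $\ell_t$ of the batch. The $g_t$ are then independent with means $\ell_t$.

Rosenthal's inequality states that independent centered variables $\xi_t$ satisfy
$$\mathbb E\Big|\sum_t\xi_t\Big|^m\le C_m\Big[\Big(\sum_t\mathbb E\xi_t^2\Big)^{m/2}+\sum_t\mathbb E|\xi_t|^m\Big].$$
The last sum can be omitted when $m=2$. Apply this in each coordinate, using Proposition 6 and $\sum_i(\sum_t\ell_{t,i}^2)^{m/2}\le n^{m/2}$. We get
$$\mathbb E\Big\|\sum_t(g_t-\ell_t)\Big\|_m^m\le C\Big[d(n/K)^{m/2}+(nd^\alpha)^{m/2}+\mathbf 1_{\{m>2\}}\,n\,d^{1+\alpha m}\Big]\le Cd\,(n/K)^{m/2}.$$
The last step uses $K\asymp\log d$ and the strict inequalities $\alpha m/2<1$ and, for $m>2$, $\alpha m<(m/2-1)/m$.

Also $\|\sum_t\ell_t\|_m^2\le n^2\le Cn\,d^{2/m}/K$. Since $\|\cdot\|_r\le d^{1/r-1/m}\|\cdot\|_m$, it follows that
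$$\mathbb E\|Y_b\|_r^2\le nM^2,\qquad M:=C\,d^{1/r}/\sqrt{\log d}.$$

**Regret.** The standard dual averaging inequality [8, Chapter 7], applied to the complete batches, gives
$$\sum_b\langle\tilde Y_b,z_b-u\rangle\le\frac{R^2}\eta+\frac\eta2\sum_b\|\tilde Y_b\|_r^2.$$
Take $\eta=R/(M\sqrt T)$. By unbiasedness and (3), the complete batches contribute at most $\frac32RM\sqrt T+o(1)$ to the regret.

At most $\min(n,T)\le\sqrt{nT}$ rounds remain. Strong convexity bounds the $\ell_p$ diameter of $\Theta$ by $\sqrt8R$. Every subgradient of $f_t$ has $\ell_r$ norm at most $d^{1/r-1/m}$. So the remaining rounds cost at most $4R\sqrt T\,d^{1/r-1/(2m)}\le CRM\sqrt T$. Since $1/r=1-1/p$, the theorem follows. ∎

## 5. Proof of Theorem 2

We use Assouad's method in the style developed for information-constrained problems [9, 10]. The main step shows that two exact function values leak only $\log\log d+O(1)$ nats about the location of a random spike in the gradient.

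### The losses

Let $U_i$ be the uniform law on the box
$$\{\ell:\ |\ell_i|\le1/2,\ \ |\ell_j|\le1/(2d)\text{ for }j\ne i\}\subset B_1^d.$$
For $\theta\in\{\pm1\}^d$ and $\epsilon\in(0,1/2]$, draw $\ell$ from
$$\frac1d\sum_{i=1}^d\big(1+\epsilon\theta_i\operatorname{sign}\ell_i\big)\,U_i(\mathrm d\ell).$$
Its mean is $\epsilon\theta/(4d)$. Independently draw $b$ uniformly from $[-3,3]$, and set
$$f=\tfrac12(b+\phi_\ell),\qquad\phi_\ell(x)=\max\{\langle\ell,x\rangle,\ 2\|x\|_\infty-3\}.$$
The losses $f_t$ are i.i.d. copies of $f$. They are convex and 1-Lipschitz for $\|\cdot\|_\infty$, hence for every $\|\cdot\|_q$.

If $\|x\|_\infty\le1$, then $\phi_\ell(x)=\langle\ell,x\rangle$. So the mean loss on $B_p^d$ is
$$F_\theta(x)=\frac\epsilon{8d}\langle\theta,x\rangle.$$
If $\|x\|_\infty\ge3$, then $\phi_\ell(x)$ does not depend on $\ell$. Hence $|\phi_\ell-\phi_0|\le3$ on all of $\mathbb R^d$.

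### One round

**Lemma 9.** Fix a first query and a measurable rule for choosing the second query from the first answer. Let $Q_i$ be the law of the two answers when $\ell\sim U_i$. There is a measure $\nu$ of total mass at most $W:=8\log(2ed)$ such that $Q_i\le\nu$ for all $i$.

*Proof.* First consider a linear form $\langle\ell,v\rangle$ with $a=\|v\|_\infty>0$. Under $U_i$ it is a sum of independent centered uniform variables, one of which ranges over an interval of length at least $a/d$. Its density is therefore even, nonincreasing on $[0,\infty)$, supported in $[-a,a]$, and bounded by $d/a$. By monotonicity, its value at $y$ is also at most $1/(2|y|)$. So for every $i$ the density is at most
$$\min\Big\{\frac da,\frac1{2|y|}\Big\}\mathbf 1\{|y|\le a\},$$
which has integral $\log(2ed)$. If $v=0$, use a point mass instead. By translation, the laws of any affine function of $\ell$ under $U_1,\dots,U_d$ are dominated by one measure of mass at most $\log(2ed)$.

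For fixed $x'$ and $x''$, the difference $\phi_\ell(x'')-\phi_\ell(x')$ always equals one of four fixed affine functions of $\ell$. Its law under each $U_i$ is thus dominated by the sum $\nu_{x',x''}$ of the four corresponding measures. This sum has mass at most $4\log(2ed)$.

The two answers are in bijection with the pair
$$O=b+\phi_\ell(x')-\phi_0(x'),\qquad O'=\phi_\ell(x''(O))-\phi_\ell(x').$$
Given $\ell$, the variable $O$ has density at most $\frac16\mathbf 1_{[-6,6]}$. By Fubini's theorem, the law of $(O,O')$ under every $U_i$ is dominated by
$$\nu(\mathrm do,\mathrm do')=\tfrac16\mathbf 1_{[-6,6]}(o)\,\mathrm do\ \nu_{x',x''(o)}(\mathrm do'),$$
whose mass is at most $W$. ∎

Let $a_i=\mathrm dQ_i/\mathrm d\nu\le1$. Under parameter $\theta$, the feedback has $\nu$-density
$$m_\theta=\frac1d\sum_i(a_i+\epsilon\theta_ih_i).$$
Here $h_i$ is the density of the image of the signed measure $\operatorname{sign}(\ell_i)\,U_i(\mathrm d\ell)$, so $|h_i|\le a_i$. In particular $m_\theta\ge\frac1{2d}\sum_ja_j$ for every $\theta$.

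Let $\theta^i$ be $\theta$ with coordinate $i$ flipped. Using $\mathrm{KL}\le\chi^2$ and $a_i^2\le a_i$,
$$\sum_i\mathrm{KL}(m_\theta\,\|\,m_{\theta^i})\le\frac{8\epsilon^2}d\int\frac{\sum_ia_i^2}{\sum_ja_j}\,\mathrm d\nu\le\frac{8\epsilon^2W}d,\tag{11}$$
where $0/0=0$.

### All rounds

Let $\mathbb P_\theta$ be the law of the transcript, including the learner's random seed. Inequality (11) holds for every choice of queries, so the chain rule gives
$$\sum_i\mathrm{KL}(\mathbb P_\theta\,\|\,\mathbb P_{\theta^i})\le8T\epsilon^2W/d.$$
Choose $\epsilon=d/(4\sqrt{TW})$, which is at most $1/2$ because $T\ge d^2$. Pinsker's and Jensen's inequalities give
$$\frac1d\sum_i\mathrm{TV}(\mathbb P_\theta,\mathbb P_{\theta^i})\le\frac12.$$

Now let $\theta$ be uniform, and let $x\in B_p^d$ be any function of the transcript. Let $N_x$ be the number of indices $i$ with $\operatorname{sign}x_i=-\theta_i$, where $\operatorname{sign}0=1$. A test between two equally likely laws succeeds with probability at most $(1+\mathrm{TV})/2$. Therefore $\mathbb EN_x\le3d/4$.

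Hölder's inequality gives $-\langle\theta,x\rangle\le N_x^{1-1/p}$, while $\min_{u\in B_p^d}\langle\theta,u\rangle=-d^{1-1/p}$. By concavity,
$$\mathbb E\big[F_\theta(x)-\min_{B_p^d}F_\theta\big]\ge\frac\epsilon{8d}\,d^{1-1/p}\big(1-(3/4)^{1-1/p}\big)\ge\frac{(1-1/p)\,d^{1-1/p}}{128\sqrt{TW}}.$$

Given $\theta$, the point $x_t$ is independent of $f_t$. Apply the last bound to each $x_t$ and sum over $t$. This bounds from below the regret averaged over the random loss sequence, and hence the worst-case regret. Since $128\sqrt8<400$, the theorem follows. ∎

## 6. Proof of Theorem 3

We use the Tsallis entropy, which is known to remove the logarithm for multi-armed bandits [11, 12]. For $q=1$, the order $\sqrt{dT}$ can also be obtained by combining Lemma 5 with such a bandit algorithm and measuring one partial derivative per round. The perturbation below, which depends on the current iterate, handles all $q<2$.

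Delete the coordinates that vanish on all of $\Theta$, so that $\Theta$ contains a strictly positive point. Let
$$\psi(x)=-\frac1{\beta(1-\beta)}\sum_ix_i^{1-\beta},\qquad\eta=\sqrt{\frac2{\beta T}},\qquad\tau=\frac1{3\eta}.$$
On the simplex, $\sum_ix_i^{1-\beta}\le d^\beta$. Since $\beta\le1/2$, the range of $\psi$ is at most $2d^\beta/\beta$.

**Algorithm.** Play
$$x_t=\arg\min_{x\in\Theta}\Big\{\eta\sum_{t'<t}\langle\tilde g_{t'},x\rangle+\psi(x)\Big\}.$$
This point is strictly positive, because $\partial_i\psi\to-\infty$ as $x_i\to0$. Draw independent uniform signs $\xi_i$ and put $v_i=x_{t,i}^\beta\xi_i$. Writing $[\,\cdot\,]_\tau$ for clipping to $[-\tau,\tau]$, set
$$g_{t,i}=[y_t]_\tau\,\xi_i\,x_{t,i}^{-\beta},$$
and define $\tilde g_t$ from $\tilde y_t$ as in Section 2.

**Variance and bias.** Condition on the past and on $\ell_t$, and drop the index $t$. Since $2/q^*+2\beta=1$, Hölder's inequality gives
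$$\mathbb Ey^2=\sum_i\ell_i^2x_i^{2\beta}\le1.$$
Given the signs other than $\xi_i$, the mean of $g_i$ is
$$\frac{[y_{-i}+x_i^\beta\ell_i]_\tau-[y_{-i}-x_i^\beta\ell_i]_\tau}{2x_i^\beta}.$$
This lies between $0$ and $\ell_i$. It equals $\ell_i$ unless $|y_{-i}|+x_i^\beta|\ell_i|>\tau$, an event of probability at most $2\,\mathbb P(|y|>\tau)\le18\eta^2$. Hence
$$\|\mathbb Eg-\ell\|_\infty\le18\eta^2.\tag{12}$$

**Stability.** The standard bound for follow-the-regularized-leader [13, Theorem 28.5] states that
$$\sum_t\langle\tilde g_t,x_t-u\rangle\le\frac{\psi(u)-\psi(x_1)}\eta+\frac1\eta\sum_t\Big(\eta\langle\tilde g_t,x_t-x_{t+1}\rangle-D_\psi(x_{t+1},x_t)\Big),$$
where $D_\psi$ is the Bregman divergence.

Put $\zeta_i=\eta[\tilde y_t]_\tau\xi_i\in[-\frac13,\frac13]$. By homogeneity, coordinate $i$ contributes at most $x_{t,i}^{1-\beta}\Phi(\zeta_i)$ to the $t$-th bracket, where, with $\psi$ taken in dimension one,
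$$\Phi(\zeta)=\sup_{z>0}\{\zeta(1-z)-D_\psi(z,1)\}.$$
The supremum is attained at $z=(1+\beta\zeta)^{-1/\beta}$. Thus $\Phi(0)=\Phi'(0)=0$. For $|\zeta|\le1/3$, Bernoulli's inequality gives
$$\Phi''(\zeta)=(1+\beta\zeta)^{-1-1/\beta}\le\Big(1-\frac{1+\beta}3\Big)^{-1}\le2.$$
So $\Phi(\zeta)\le\zeta^2$, and the $t$-th bracket is at most $\eta^2\tilde y_t^2d^\beta$.

Combine this with $\mathbb E\tilde y_t^2\le1+o(1)$, (3), (12) and $\|x_t-u\|_1\le2$. We obtain
$$\mathrm{Reg}_T\le\frac{2d^\beta}{\beta\eta}+\eta Td^\beta+36\eta^2T+o(1)=d^\beta\sqrt{8T/\beta}+\frac{72}\beta+o(1).$$
This proves the claim for $\Theta\subseteq\Delta_d$.

**The $\ell_1$ ball.** The map $\Pi(w,w')=w-w'$ sends $\Delta_{2d}$ onto $B_1^d$, and $f_t\circ\Pi$ is $2^{1-1/q}$-Lipschitz for $\|\cdot\|_q$. Run the algorithm on $\Delta_{2d}\cap\Pi^{-1}\Theta$. The bound grows by a factor of at most $2^{1-1/q}2^\beta=\sqrt2$. ∎

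The same map, ignoring the last coordinate when $d$ is odd, shows that $\mathcal R_T(B_1^{\lfloor d/2\rfloor},q)\le2\,\mathcal R_T(\Delta_d,q)$. This transfers (2) to the simplex.

## 7. Proof of Theorem 4

By Lemma 5, queries at $X$, $X+\delta v$ and $X+\delta v'$ give both $y=\langle\ell,v\rangle$ and $y'=\langle\ell,v'\rangle$ to arbitrary accuracy. For a linear loss, the two queries $v$ and $v'$ give them exactly.

Let $n=\lceil d^{1/9}\rceil$, $N=4n$ and $S=S_N$. Lemma 7 gives $S(0)\ge1/2$. Under $\mathbb P_\lambda$, let the $v_j\in\{0,\pm1\}$ be i.i.d. and symmetric, and nonzero with probability $\lambda$. Let $v_j'=\zeta_jv_j$, where the $\zeta_j$ are independent and uniform on $[0,1]$. Define
$$z_i=y'-\zeta_iy=\sum_{j\ne i}\ell_jv_j(\zeta_j-\zeta_i),\qquad G_i=\frac{v_iy}\lambda\cdot\frac{S(nz_i)}{S(0)}.$$
Since $v_i$ is independent of $(y_{-i},z_i)$,
$$\mathbb E_\lambda G_i=\ell_i\,\frac{\mathbb E_\lambda S(nz_i)}{S(0)},\qquad\mathbb E_\lambda G_i^2\le\frac4\lambda\,\mathbb E_\lambda\big[(\ell_i^2+y_{-i}^2)\,S(nz_i)^2\big].$$
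As in Section 3, the mean is a polynomial in $\lambda$ of degree at most $D=8N^4$, with constant term $\ell_i$. So (4) gives an unbiased estimator $g$, and every node satisfies $1/\lambda\le Cn^8$.

By Lemma 7,
$$S(nz_i)^2\le2\,\omega(nz_i)^2+2N^{-2}e^{z_i^2/8}.$$
Given $|v|$ and $\zeta$, both $y_{-i}$ and $z_i$ are Rademacher sums with variance at most $\sigma^2=\sum_j\ell_j^2v_j^2\le1$, and $\mathbb E_\lambda\sigma^2\le\lambda$. Gaussian comparison and the conditional Cauchy–Schwarz inequality give
$$\mathbb E_\lambda e^{z_i^2/8}\le2,\qquad \mathbb E_\lambda\big[y_{-i}^2e^{z_i^2/8}\big]\le3\lambda.$$

It remains to bound $\mathbb E_\lambda[y_{-i}^2\,\omega(nz_i)^2]$. Split $y_{-i}=y_{\rm small}+y_{\rm large}$ according to whether $|\ell_j|\le n^{-1/2}$. Since $\|\ell\|_{q^*}\le1$,
$$\mathbb E_\lambda y_{\rm small}^2\le\lambda n^{-\kappa}.$$
If $y_{\rm large}\ne0$, then some $j\ne i$ has $|\ell_jv_j|>n^{-1/2}$. Given such a $v$, the randomness of $\zeta_j$ gives $nz_i$ a density bounded by $n^{-1/2}$. As $\int\omega^2=4$,
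$$\mathbb E_\lambda\big[y_{\rm large}^2\,\omega(nz_i)^2\big]\le4\lambda n^{-1/2}.$$

Since $\kappa\le1/2$, these bounds give $\mathbb Eg_i^2\le C(n^{-\kappa}+n^8\ell_i^2)$, and so
$$\mathbb E\|g\|_2^2\le C(dn^{-\kappa}+n^8)\le Cd^{1-\kappa/9}.$$
The estimator is a polynomial in $(y,y')$ with bounded coefficients, so (3) applies. Dual averaging with $V=\|x\|_2^2/2$ then has regret at most $Cd^{1/2-\kappa/18}\sqrt T$. ∎
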